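\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\Dm}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{One-sided wave number selection and nonlinear stability of
Hopf-Turing mixed modes in reaction diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a Hopf-Turing point, the coupled amplitude equations predict a band of
stable mixed modes that is symmetric about the critical wave number. We prove
that in a generic reaction diffusion system on the line one half of this band
is unstable, however close the system is to threshold, and that the other half
is nonlinearly stable. The selection is caused by a drift of the Turing pattern
which the amplitude equations omit. For the Gierer-Meinhardt model all
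coefficients are found in closed form, and the selected half changes side as
the basic production rate is varied.
\\\\
PACS number(s): 87.10.+e, 47.70.Fw, 82.40.Ck
\end{abstract}
\newpage

When a Turing and a Hopf instability set in together, they can produce a mixed
mode that is periodic in both space and time. Its stability in an extended
system is usually decided from a real Ginzburg-Landau equation coupled to a
complex one \cite{kidachi,wit93,wit96,tzou}. In this way De Wit, Dewel and
Borckmans found a phase instability leading to chaos \cite{wit93}.
Bhattacharyay \cite{bhatta} integrated such equations for the Gierer-Meinhardt
(GM) model \cite{gierer}, reported a strong selection of wave number, and
attributed it heuristically to a forcing of Mathieu type. Schneider and Winter
\cite{winter} later proved that the amplitude equations approximate the
reaction diffusion system over long but finite times; see \cite{hilder} for a
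related resonant problem. Normal forms give the stability of mixed modes on a
fixed bounded interval, for a GM model among others \cite{zhao}, but they do
not see long waves. For pure Turing patterns on the line more is known: in the
Swift-Hohenberg equation and the Brusselator, the band given by the amplitude
equation is the true band of nonlinear stability to leading order
\cite{schneider,sukhtayev}. In this letter we show that the corresponding
statement for mixed modes is false, and we prove the selection rule that
replaces it. The mechanism is a coupling between the spatial and temporal
phases. Couplings of this kind appear on symmetry grounds in the
phenomenological theory of oscillating cellular patterns
\cite{coullet,daviaud}. To our knowledge neither the loss of half the band at a
Hopf-Turing point nor the nonlinear stability of a mixed mode on the line has
been established before.

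We take the GM model in the form used in \cite{bhatta},
\begin{equation}
A_t=DA_{xx}+\frac{A^2}{B}-A+\sigma,\qquad B_t=B_{xx}+\mu(A^2-B),
\qquad 0<\sigma<1 .
\end{equation}
Put $r=\sqrt{2/(1+\sigma)}$, $m=r^2-1$, $A=(1+\sigma)(1+u_1)$ and
$B=(1+\sigma)^2(1+u_2)$. Then
\begin{equation}\label{rd}
u_t=\Dm u_{xx}+F(u),
\end{equation}
with $\Dm=\operatorname{diag}(D,1)$ and
\[
F=\Big(mu_1-\frac{r^2}{2}u_2+\frac{r^2(u_1-u_2)^2}{2(1+u_2)},\
\mu(2u_1-u_2+u_1^2)\Big).
\]
The Hopf-Turing point is $\mu=m$, $D=(r-1)/(r+1)$. There the matrix
$L(\kappa)=F'(0)-\kappa^2\Dm$ has the characteristic polynomial
$\lambda^2+(1+D)\kappa^2\lambda+D(\kappa^2-k_0^2)^2$, with $k_0^2=r+1$. The
Hopf frequency is $\omega_0=\sqrt m$.

Our general result concerns any system (\ref{rd}), with any number of species,
of the following kind. The matrix $\Dm$ is positive and diagonal, $F$ is real
analytic with $F(0)=0$, and both depend analytically on a parameter $\e^2$. At
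$\e=0$ all eigenvalues of $L(\kappa)$ have negative real part, except for a
simple zero at $\kappa=\pm k_0\ne0$ and a simple pair $\pm i\omega_0\neq0$ at
$\kappa=0$. These continue as
\[
\lambda_T=\e^2\alpha_r-\beta(\kappa-k_0)^2+\cdots,\qquad
\lambda_H=i\omega_0+\e^2\alpha_c-\gamma\kappa^2+\cdots,
\]
with $\beta>0$ and $\re\gamma>0$. Let $e_T,e_H$ be the right eigenvectors and
$e_T^*,e_H^*$ the left ones, with $e_T$ real and $e_T^*e_T=e_H^*e_H=1$.

With $X=\e x$ and $\tau=\e^2t$, the ansatz
$u\simeq\e(Te_Te^{ik_0x}+He_He^{i\omega_0t}+{\rm c.c.})$ gives the familiar
amplitude equations
\begin{equation}\label{gl}
\begin{aligned}
T_\tau&=\alpha_rT+\beta T_{XX}+\delta_r|T|^2T+\zeta_r|H|^2T,\\
H_\tau&=\alpha_cH+\gamma H_{XX}+\delta_c|H|^2H+\zeta_c|T|^2H .
\end{aligned}
\end{equation}
We write $\gamma=\gamma_1+i\gamma_2$, $\delta_c=\delta_1+i\delta_2$ and
$\zeta_c=\zeta_1+i\zeta_2$. At $\e=0$ let
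$F=F'(0)u+F_2(u,u)+F_3(u,u,u)+\cdots$ with symmetric $F_2,F_3$. The second
order responses are
\begin{gather*}
u_{T0}=-2L(0)^{-1}F_2(e_T,e_T),\qquad u_{T2}=-L(2k_0)^{-1}F_2(e_T,e_T),\\
u_{H0}=-2L(0)^{-1}F_2(e_H,\bar e_H),\qquad
u_{H2}=(2i\omega_0-L(0))^{-1}F_2(e_H,e_H),\\
u_M(\kappa)=2(i\omega_0-L(\kappa))^{-1}F_2(e_T,e_H).
\end{gather*}
With $J(\kappa)=2e_T^*F_2(\bar e_H,u_M(\kappa))$, the resonant cubic terms give
\begin{equation}\label{coef}
\begin{aligned}
\delta_r&=e_T^*[2F_2(e_T,u_{T0}+u_{T2})+3F_3(e_T,e_T,e_T)],\\
\zeta_r&=e_T^*[2F_2(e_T,u_{H0})+6F_3(e_T,e_H,\bar e_H)]+2\re J(k_0),\\
\delta_c&=e_H^*[2F_2(e_H,u_{H0})+2F_2(\bar e_H,u_{H2})
+3F_3(e_H,e_H,\bar e_H)],\\
\zeta_c&=e_H^*[2F_2(e_H,u_{T0})+4F_2(e_T,u_M(k_0))+6F_3(e_T,e_T,e_H)].
\end{aligned}
\end{equation}
The selection is governed by three numbers,
\begin{equation}\label{three}
\Delta=\delta_r\delta_1-\zeta_r\zeta_1,\qquad
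\Gamma=\zeta_2\delta_1-\zeta_1\delta_2,\qquad
\chi=2\im J'(k_0).
\end{equation}
The last is the drift coefficient. It does not occur in Eq.~(\ref{gl}).

For the GM model we take
\begin{gather*}
e_T=(r,\,2r-2),\qquad e_T^*=\Big(\frac{r+1}{2r},-\frac14\Big),\\
e_H=(\omega_0+i,\,2\omega_0),\qquad
e_H^*=\frac{(2\omega_0,\,i-\omega_0)}{4i\omega_0}.
\end{gather*}
Then $\beta=2(r-1)/r$ and $\gamma=(r+i\omega_0)/(r+1)$. Shifting $(\mu,D)$ by
$\e^2(\mu_1,D_1)$ gives $\re\alpha_c=-\mu_1/2$ and
$\alpha_r=-[\mu_1+(r+1)^2D_1]/2$, so these two rates can be chosen freely. With
$d=2ir\omega_0-m$ the responses are
\begin{gather*}
u_{T0}=r^2(4-4r,\,10-8r),\qquad
u_{T2}=\frac{r^2}{9}\Big(\frac{6-4r}{r-1},\,1\Big),\qquad u_{H0}=(0,\,2r^2),\\
u_{H2}=\tfrac13\big(ir^4/\omega_0-2r^2,\ 3m+1+2i\omega_0(m+2)\big),\\
u_M(k_0)=-\frac rd
\begin{pmatrix}r[\omega_0(r^2+2)+i(r+1)(r^2-2)]\\
2m[\omega_0(r+1)+i(r^2-3r+1)]\end{pmatrix}.
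\end{gather*}
With $q=\kappa^2-k_0^2$, Cramer's rule also gives
\begin{gather*}
J=\frac{r^2(r+1)}{2}\,\frac{J_0+J_1q}{d+2ir\omega_0q/(r+1)+Dq^2},\\
J_0=r(r+1)(2-r^2)+i\omega_0(5r^3-6r^2-6r+8),\\
J_1=r(r^2-2r+2)+2i\omega_0(r-1)(3r-4).
\end{gather*}
Substitution in (\ref{coef}) and (\ref{three}), with $N=5r^2-1$, yields
\begin{equation}\label{gm}
\begin{gathered}
\delta_r=\frac{r(r+1)P}{18(r-1)},\qquad
\delta_c=-\frac{r^2}{2}\Big(2-r^2+i\,\frac{m^2+1}{3\omega_0}\Big),\\
\zeta_r=\frac{r(r+1)R}{N},\qquad
\zeta_c=\frac{r^2}{N}\Big(S-i\,\frac{(r+1)V}{\omega_0}\Big),\\
\chi=-\frac{4k_0\omega_0r^2}{N^2}\,(3r^5+2r^4+8r^3-4r^2+3r-4),
\end{gathered}
\end{equation}
where
\begin{align*}
P&=36r^4+9r^3-259r^2+324r-108,\\
R&=r^5+4r^4-2r^3-9r^2-2r+4,\\
S&=-r^5-6r^4-8r^3+17r^2+6r-4,\\
V&=7r^5-5r^4-30r^3+28r^2+10r-8 .
\end{align*}
Since $r>1$, we have $\chi<0$ for every $\sigma$.

The mixed modes of Eq.~(\ref{gl}) that concern us are $T=T_0e^{iQX}$,
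$H=H_0e^{i\Omega\tau}$, with $T_0,H_0>0$ and
\begin{equation}\label{mm}
\alpha_r-\beta Q^2+\delta_rT_0^2+\zeta_rH_0^2=0,\qquad
\alpha_c-i\Omega+\delta_cH_0^2+\zeta_cT_0^2=0 .
\end{equation}
Differentiation gives $d\Omega/dQ=2\beta\Gamma Q/\Delta$. In \cite{bhatta} a
travelling wave is added to $H$. For $\zeta_r\neq0$ that sum is not a solution,
because the equation for $T$ forces $|H|$ to be constant. A weak travelling
wave is instead one of the perturbations treated below.

Multiply $T$ by $1+z_1$ and $H$ by $1+z_2$. The linearized equations are
\begin{equation}\label{lin}
\begin{aligned}
\partial_\tau z_1&=\beta(\partial_X^2+2iQ\partial_X)z_1
+2\delta_rT_0^2\re z_1+2\zeta_rH_0^2\re z_2,\\
\partial_\tau z_2&=\gamma\,\partial_X^2z_2
+2\zeta_cT_0^2\re z_1+2\delta_cH_0^2\re z_2 .
\end{aligned}
\end{equation}
For growth rate $\Lambda$ and squared wave number $s$, their characteristic
polynomial is
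\begin{equation}\label{F}
\begin{aligned}
\cF(\Lambda,s)={}&\big[(\Lambda+\beta s)(\Lambda+\beta s-2\delta_rT_0^2)
-4\beta^2Q^2s\big]\\
&\times\big[(\Lambda+\gamma_1s)^2+\gamma_2^2s^2
-2H_0^2(\delta_1\Lambda+s\re\bar\gamma\delta_c)\big]\\
&-4\zeta_rT_0^2H_0^2(\Lambda+\beta s)(\zeta_1\Lambda+s\re\bar\gamma\zeta_c).
\end{aligned}
\end{equation}
It has no constant or linear terms, and the coefficient of $\Lambda^2$ is
$4\Delta T_0^2H_0^2$. We call $Q$ \emph{amplitude-stable} if all four roots
have $\re\Lambda<0$ for $s>0$, two of them do so for $s=0$, and the
coefficients of $\Lambda^2$, $\Lambda s$ and $s^2$ are positive. We call $Q$
\emph{amplitude-unstable} if some root has $\re\Lambda>0$ for some $s\ge0$.
Both notions are even in $Q$. Stability in Eq.~(\ref{rd}) is not.

\medskip\noindent
{\bf Theorem 1.} {\it Suppose $\chi\Gamma\Delta\ne0$. Let $I$ be a compact
interval of $Q$ on which (\ref{mm}) has a solution with $T_0,H_0>0$. For all
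small $\e>0$ and all $Q\in I$, Eq.~(\ref{rd}) has a solution $U(\theta)$,
$\theta=(kx,\omega t)$, which is $2\pi$-periodic in both arguments, with
\begin{gather*}
U=\e(T_0e_Te^{i\theta_1}+H_0e_He^{i\theta_2}+{\rm c.c.})+O(\e^2),\\
k=k_0+\e Q,\qquad \omega=\omega_0+\e^2\Omega+O(\e^3).
\end{gather*}
There is a wave number $k_*=k_0+O(\e^2)$ with the following properties.

{\rm(i)} If $\chi\Gamma\Delta\,(k-k_*)<0$, then $U$ is linearly unstable, even
if $Q$ is amplitude-stable. Side bands of every small wave number $\xi\ne0$
grow at a rate asymptotically proportional to $|\xi|$.

{\rm(ii)} If $\chi\Gamma\Delta\,(k-k_*)>0$ and all $Q\in I$ are
amplitude-stable, then $U$ is nonlinearly stable. Precisely, if
$\|f\|=\|f\|_{L^1}+\|f''\|_{L^1}$ is small enough, the solution with initial
value $U(kx,0)+f(x)$ exists for all $t\geq0$, and for a suitable phase shift
$\phi(x,t)\in\mathbb R^2$,
\[
\sup_x|u-U(\theta)|\le\frac{C\|f\|}{\sqrt{1+t}},\qquad
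\sup_x|u-U(\theta+\phi)|\le\frac{C\|f\|}{1+t}.
\]
The constant $C$ and the admissible size of $f$ depend on $\e$ and $k$.

{\rm(iii)} If all $Q\in I$ are amplitude-unstable, then $U$ is linearly
unstable.

When $0\in I$, $k_*$ is exactly the wave number at which $d\omega/dk=0$.}
\medskip

To apply this to the GM model, define
\[
E=\frac{2\beta Q^2}{|\delta_r|T_0^2},\qquad
n=\frac{\gamma_2\delta_2}{\gamma_1\delta_1},\qquad
g=\frac{\zeta_r\zeta_1}{\delta_r\delta_1},\qquad
G=\frac{\zeta_r\re\bar\gamma\zeta_c}{\gamma_1\delta_r\delta_1}.
\]
Put $E_0=1$ if $V\ge0$, and $E_0=1-|G|/(1+n)$ if $V<0$.

\medskip\noindent
{\bf Theorem 2.} {\it In the GM model let $0.37\le\sigma\le0.69$. Then
$\Delta>0$ and $E_0>0.64$, and every mixed mode with $E<E_0$ is
amplitude-stable, whatever $T_0$ and $H_0$ are. On compact intervals of $Q$ and
for small $\e$, the following holds.

{\rm(a)} For $\sigma\ge0.47$, the modes with $k>k_*$ are unstable, and those
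with $k<k_*$ and $E<1$ are nonlinearly stable.

{\rm(b)} For $\sigma\le0.45$, the modes with $k<k_*$ are unstable, and those
with $k>k_*$ and $E<E_0$ are nonlinearly stable.

{\rm(c)} For $\sigma\le0.43$, the modes with $E>E_0$ are also unstable, so both
edges of the selected band are determined.}
\medskip

We start the proof of Theorem 1 by constructing $U$. Writing
$\partial_j=\partial/\partial\theta_j$, we must solve
\begin{equation}\label{prof}
-\omega\partial_2U+k^2\Dm\partial_1^2U+F(U)=0 .
\end{equation}
We work in the Banach algebra of series
$\sum U_{jl}e^{i(j\theta_1+l\theta_2)}$ with norm $\sum e^{|j|+|l|}|U_{jl}|$.
The linearization $\cL_*$ at threshold multiplies $U_{jl}$ by
$L(jk_0)-il\omega_0$. This matrix is singular only for the critical modes
$(\pm1,0)$ and $(0,\pm1)$. Otherwise its inverse is $O((1+j^2+|l|)^{-1})$.
Hence $\cL_*$, on the domain with the extra weight $1+j^2+|l|$, has a four
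dimensional kernel complementary to its range. Let $\Pi$ be the corresponding
projection, and put
$\Pi U=a_Te_Te^{i\theta_1}+a_He_He^{i\theta_2}+{\rm c.c.}$

The implicit function theorem determines $(1-\Pi)U$. Symmetry under shifts of
$\theta$ and under $\theta_1\to-\theta_1$ puts the remaining equations in the
form
\begin{equation}\label{red}
a_Tf_T=0,\qquad a_Hf_H=0 .
\end{equation}
Here $f_T$ is real, and $f_T,f_H$ are analytic in
$|a_T|^2,|a_H|^2,k,\omega,\e^2$. Set $a_T=\e T_0$, $a_H=\e H_0$, $k=k_0+\e Q$
and $\omega=\omega_0+\e^2\Omega$. By (\ref{coef}), $\e^{-2}f_T$ and
$\e^{-2}f_H$ are the left sides of (\ref{mm}) plus $O(\e)$. Since
$\Delta\neq0$, we can solve for $T_0^2,H_0^2,\Omega$ analytically in $(Q,\e)$,
on a slightly enlarged interval. This gives $U$, which is even in $\theta_1$,
and
\begin{equation}\label{omk}
\omega'(k)=\e\,[\,2\beta\Gamma Q/\Delta+O(\e)\,].
\end{equation}
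The error bound also holds after differentiation in $Q$. If $0\in I$, then
$\omega'$ has a single zero $k_*=k_0+O(\e^2)$. Otherwise we put $k_*=k_0$. In
both cases $\omega'$ has the sign of $\Gamma\Delta(k-k_*)$.

Next we perturb $U$ by $e^{\lambda t+i\xi x}$ times a periodic function of
$\theta$, with $|\xi|\le k/2$. We reduce the resulting eigenvalue problem in
the way Mielke did for stationary rolls \cite{mielke}. The exponent $\lambda$
is an eigenvalue of
\[
\cL(\xi)=-\omega\partial_2+\Dm(k\partial_1+i\xi)^2+F'(U).
\]
By Floquet theory, the numbers $e^{2\pi\lambda/\omega}$ are the nonzero
eigenvalues of the period map, with the same multiplicities. That map is
compact on absolutely convergent Fourier series in $\theta_1$, and it is norm
continuous in $(\xi,\e)$. At $\e=0$ its spectrum lies in the open unit disc,
except for the eigenvalue $1$ at $\xi=0$. So for small $\e$, exponents with
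$\re\lambda\ge0$ occur only for $(\lambda,\xi)$ near $(0,0)$, with $\lambda$
taken modulo $i\omega$.

There we eliminate the $(1-\Pi)$ component of the eigenfunction. By uniqueness,
the result is the same with or without the exponential weight in the norm. We
are left with an analytic $4\times4$ matrix. The zeros of its determinant are
the exponents, counted with algebraic multiplicity. If $F'(U)$ is replaced by
$F'(0)$, the matrix is diagonal, with entries
\[
\lambda_T(k\pm\xi)-\lambda,\qquad \lambda_H(\xi)-i\omega-\lambda,\qquad
\bar\lambda_H(\xi)+i\omega-\lambda,
\]
up to factors $1+O(\e+|\xi|+|\lambda|)$. The order $\e$ part of $F'(U)-F'(0)$
changes the parity of $j+l$, so it does not connect two critical modes. The
correction to the diagonal matrix is therefore $O(\e^2)$. For $\re\lambda\ge0$,
each diagonal entry has modulus at least $C^{-1}(|\lambda|+\xi^2)-C\e^2$. Hence
a zero of the determinant with $\re\lambda\geq0$ requires
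$|\lambda|+\xi^2=O(\e^2)$.

In that region put $\lambda=\e^2\Lambda$ and $\xi^2=\e^2s$. The correction
differs by $O(\e^3)$ from its value at $\lambda=\xi=0$, where the full matrix
is the Jacobian of (\ref{red}) and its complex conjugate. Thus $\e^{-2}$ times
the matrix is the matrix of the eigenvalue problem for (\ref{lin}), plus
$O(\e)$. Reflection makes its determinant even in $\xi$. Complex conjugation
then makes it real for real $\lambda$ and $\xi$. So the determinant is a real
analytic function
\begin{equation}\label{Fe}
\cF_\e(\Lambda,s)=\cF(\Lambda,s)+O(\e),
\end{equation}
uniformly for bounded $(\Lambda,s)$ and $Q\in I$. Part (iii) follows from
Rouch\'e's theorem and the compactness of $I$.

The error term in (\ref{Fe}) can contain a term linear in $s$, which dominates
$\cF(0,s)$ for long waves. We now find this term. The kernel of $\cL(0)$
contains the two columns of $Y_0=(\partial_1U,\partial_2U)$. Since
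$\Delta\ne0$, the zero of $\cF_\e(\Lambda,0)$ at $\Lambda=0$ is exactly double,
so this eigenvalue is semisimple. Applying the spectral projection of
$\cL(\xi)$ to $Y_0$ gives an analytic basis $Y(\xi)$ and a $2\times2$ matrix
$K(\xi)$ with
\begin{equation}\label{YK}
\cL(\xi)Y=YK,\qquad Y=Y_0+i\xi Y_1+O(\xi^2),\qquad K=i\xi K_1+O(\xi^2).
\end{equation}
Here $Y_1$ and $K_1$ are real, and $K_1$ is fixed by the solvability of
\begin{equation}\label{first}
\cL(0)Y_1+2k\Dm\partial_1Y_0=Y_0K_1 .
\end{equation}
The $k$ derivative of (\ref{prof}) is
$\cL(0)\partial_kU+2k\Dm\partial_1^2U=\omega'\partial_2U$, which gives the
first column of $K_1$. In the second column the forcing is odd in $\theta_1$,
so only $\partial_1U$ can occur on the right. Therefore
\begin{equation}\label{K1}
K_1=\begin{pmatrix}0&v\\ \omega'&0\end{pmatrix},\qquad
\cL(0)Z+2k\Dm\partial_1\partial_2U=v\,\partial_1U,
\end{equation}
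for some number $v$ and some $Z$ that is odd in $\theta_1$. By adding a
multiple of $\partial_1U$ we can arrange $\Pi Z=0$.

To leading order, $\partial_1\partial_2U$ contains only the modes
$(\pm1,\pm1)$, and $U_{11}=\e^2T_0H_0u_M(k_0)$, $U_{1,-1}=\overline{U_{11}}$.
Also $u_M'=-2\kappa(i\omega_0-L)^{-1}\Dm u_M$. So the $(1-\Pi)$ part of
(\ref{K1}) gives
\[
Z_{11}=\e^2T_0H_0\,u_M'(k_0),\qquad
Z_{1,-1}=-\e^2T_0H_0\,\overline{u_M'(k_0)},\qquad Z_{-1,l}=-Z_{1l},
\]
with a remainder in $Z$ of size $O(\e^3+\e^2|v|)$. The $e_T^*$ component of the
mode $(1,0)$ of (\ref{K1}) then reads
\[
i\e T_0v=\e^3T_0H_0^2\big[J'(k_0)-\overline{J'(k_0)}\big]+O(\e^4+\e^2|v|).
\]
Hence
\begin{equation}\label{v}
v=\e^2\chi H_0^2+O(\e^3).
\end{equation}
For fixed $\e$, the two small exponents are
\begin{equation}\label{lam}
\lambda_\pm=\pm i\xi\sqrt{v\omega'}+o(\xi).
\end{equation}
By (\ref{omk}) and (\ref{v}), $v\omega'$ has the sign of
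$\chi\Gamma\Delta(k-k_*)$. This proves (i).

Now assume the hypotheses of (ii), so that $v\omega'>0$. In the bounded part of
$\{\re\Lambda\ge0,\ s\ge0\}$ that remains to be examined, $\cF$ vanishes only
at the origin. By (\ref{Fe}) it suffices to consider a small neighbourhood of
the origin, which can be chosen independently of $\e$ and $Q$. There the
Weierstrass preparation theorem writes $\cF_\e$ as a nonvanishing factor times
\begin{equation}\label{W}
\Lambda^2+s\,p_1(s,\e)\,\Lambda+s\,[\,q_0(\e)+s\,q_1(s,\e)\,].
\end{equation}
The coefficients are real, and the factors $s$ are present because $\Lambda=0$
is a double root at $s=0$. At $s=\e=0$, $p_1$ and $q_1$ are the coefficients of
$\Lambda s$ and $s^2$ in $\cF$, divided by that of $\Lambda^2$. They are thus
positive throughout the neighbourhood. Comparing the product of the roots with
(\ref{lam}) gives the exact relation $q_0=v\omega'/\e^2$. So $q_0>0$, and both
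roots have negative real part for $s>0$.

We have shown that all exponents have $\re\lambda<0$, apart from the double
zero at $\xi=0$. For small $\xi$ the roots of (\ref{W}) are complex conjugate,
so $\re\lambda_\pm=-p_1\xi^2/2$. Since $K_1$ has distinct eigenvalues, $K(\xi)$
is uniformly diagonalizable for small $\xi$. Hence there are $c,\xi_1>0$ with
\begin{equation}\label{heat}
\|e^{tK(\xi)}\|\le Ce^{-c\xi^2t}\qquad(|\xi|\le\xi_1,\ t\ge0).
\end{equation}

To pass to nonlinear stability we fix $\e$ and $k$. We borrow the separation of
a phase from the propagator from Johnson and Zumbrun \cite{jz}, and the ansatz
with a wave number correction from Doelman et al.\ \cite{dsss}. Patterns with
two spatial phases are treated in \cite{melinand}. Here one phase is temporal,
so we make no change of coordinates and modulate the profile itself.

For $f=\int\hat f(\xi)e^{i\xi x}d\xi$, let
$\check f(\xi)=\sum_j\hat f(\xi+jk)e^{ij\theta_1}$. For $p=1,\infty$, let
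$|f|_p$ be the $L^p$ norm of $\sum_j|\hat f(\xi+jk)|$ over $|\xi|\le k/2$. Then
\[
\sup|f|\le|f|_1\le k|f|_\infty\le C\|f\|,\qquad
|f_1f_2|_p\le|f_1|_1|f_2|_p .
\]
Multiplication by a smooth periodic function of $\theta$ is bounded in both
norms.

Let $\mathsf S(t,t')$ be the propagator of
$\mathcal P=\partial_t-\Dm\partial_x^2-F'(U(\theta))$. It acts on each
$\check f(\xi)$ separately. For $|\xi|\le\xi_1$, project $\check f(\xi)$ on the
two critical multipliers of the period map starting at $t'$. Let $Y^*\check f$
be the coordinates of this projection in the basis $Y(\xi)$ at time $t'$. For
small $\xi_1$, $Y^*$ is bounded uniformly in $\xi$ and $t'$. The projected part
evolves into $Ye^{(t-t')K}Y^*\check f$. The complementary part, and all
components with $|\xi|\geq\xi_1$, decay exponentially, uniformly in $\xi$ by
compactness. Take a smooth $\rho(t)$ that vanishes near $t=0$ and equals $1$
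for $t\ge1$, and set
\begin{gather*}
\Phi(t,t')f=\rho(t-t')\int_{|\xi|\le\xi_1}e^{i\xi x}e^{(t-t')K(\xi)}
Y^*\check f\,d\xi,\\
\tilde{\mathsf S}=\mathsf S-(Y_0+Y_1\partial_x)\Phi .
\end{gather*}
Write $\langle t\rangle=1+t$. From (\ref{YK}) and (\ref{heat}) we get
\begin{equation}\label{est}
\begin{gathered}
|\partial_x^j\Phi f|_p\le C\langle t-t'\rangle^{-j/2-1/(2p)}|f|_\infty,\\
|\tilde{\mathsf S}f|_\infty+|(\partial_t-K_1\partial_x)\Phi f|_\infty
+|\partial_t\partial_x\Phi f|_\infty\le C\langle t-t'\rangle^{-1}|f|_\infty .
\end{gathered}
\end{equation}
The second line holds because, for $t-t'\ge1$, each term that is not
exponentially small carries a factor $O(\xi^2)$.

Substitute $u=U(\theta+\phi)+Y_1(\theta+\phi)\phi_x+w$ in Eq.~(\ref{rd}), and
let
\[
z=(w,\ \phi_t-K_1\phi_x,\ \phi_{xt},\ \phi_{xx},\ \phi_{xxx}).
\]
Expand $u_t-\Dm u_{xx}-F(u)$ in $(\phi_x,z)$ at fixed $\theta+\phi$. The zeroth
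order term vanishes by (\ref{prof}). By (\ref{first}) the linear term is
\begin{multline*}
w_t-\Dm w_{xx}-F'(U)w+Y_0(\phi_t-K_1\phi_x)+Y_1\phi_{xt}\\
-\Dm(Y_0+2k\partial_1Y_1)\phi_{xx}-\Dm Y_1\phi_{xxx},
\end{multline*}
with coefficients evaluated at $\theta+\phi$. With coefficients evaluated at
$\theta$, the same expression equals $\mathcal P(w+Y_0\phi+Y_1\phi_x)$. So
Eq.~(\ref{rd}) becomes
\[
\mathcal P\big(w+Y_0(\theta)\phi+Y_1(\theta)\phi_x\big)
=\cN(\theta;\phi,\phi_x,z).
\]
The function $\cN$ is analytic in all its arguments and contains no derivative
of $w$. Each monomial of its Taylor series contains either two factors from
$\phi_x$, or one factor from $z$ and another from $(\phi,\phi_x,z)$. It
suffices to solve
\begin{equation}\label{duh}
\begin{aligned}
\phi&=\Phi(t,0)f+\int_0^t\Phi(t,t')\cN(t')\,dt',\\
w&=\tilde{\mathsf S}(t,0)f+\int_0^t\tilde{\mathsf S}(t,t')\cN(t')\,dt' .
\end{aligned}
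\end{equation}
Because of $\rho$, we have $\phi(0)=0$ and $w(0)=f$, and differentiating $\phi$
in $t$ produces no boundary term. We use the norm
\[
\eta=\sup_{t\ge0}\Big\{\langle t\rangle^{1/2}\big(|\phi|_1+|\phi_x|_\infty\big)
+\langle t\rangle\big(|\phi_x|_1+|z|_\infty\big)\Big\}.
\]
For small $\eta$, the product inequality gives
$|\cN|_\infty\le C\eta^2\langle t\rangle^{-3/2}$, together with the
corresponding Lipschitz bound. For $0\le a\le1$,
\[
\int_0^t\langle t-t'\rangle^{-a}\langle t'\rangle^{-3/2}dt'
\le C\langle t\rangle^{-a}.
\]
By (\ref{est}), the right side of (\ref{duh}) therefore has norm at most
$C\|f\|+C\eta^2$ and Lipschitz constant at most $C\eta$. For small $\|f\|$ it
is a contraction on the ball $\eta\le2C\|f\|$. The fixed point obeys both
bounds in (ii). This completes the proof of Theorem 1.

For Theorem 2 we first need some signs. All decimals below are rounded values
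of the explicit functions in (\ref{gm}). The range of $\sigma$ lies within
$1.087\le r\le1.209$. Equation (\ref{gm}) gives $\delta_1<0$, $\delta_2<0$,
$n>0$ and
\[
g=-MS,\qquad G=g+\frac{r+1}{r}MV=\frac{r-1}{r}MW,
\]
where
\[
M=\frac{36(r-1)R}{N^2(2-r^2)P},\qquad W=8r^5+16r^4-11r^3-30r^2+2r+8 .
\]
On this interval $P$, $R$ and $V'$ are convex and negative at both ends. So
$\delta_r<0$, $M>0$, and $V$ decreases. Moreover $S$ is concave and decreasing,
and $W$ is convex. Both $S$ and $V$ are positive at $r=1.167$ and negative at
$r=1.174$. Hence $V>0$ and $\Gamma>0$ for $\sigma\ge0.47$, while $V<0$ and
$\Gamma<0$ for $\sigma\le0.45$. Also $W$ is negative at $1.087$ and $1.174$,
and positive at $1.1826$. Hence $G>0$ for $\sigma\le0.43$, and
\begin{equation}\label{c1}
g\le G<0\qquad\text{if }V\ge0 .
\end{equation}
If $V<0$, then $1.16\le r\le1.209$. There the following functions are monotone,
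with these end values:
\[
\begin{array}{c|rrrrrrr}
r&P&P'&R&R'&S&S'&W\\ \hline
1.160&-1.439&-15.8&-4.209&3.1&0.384&-33.4&-1.44\\
1.209&-2.040&-8.3&-3.978&6.4&-1.437&-41.1&1.98
\end{array}
\]
In addition $N^2(2-r^2)>21.4$ there. So $M<1.04$, $|G|<0.36$ and $g>-0.4$.
Where $S<0$,
\[
(\log g)'>\frac{S'}{S}+\frac{R'}{R}-\frac{P'}{P}-\frac{20r}{N}
>23-1.7-11.1-4.3>0,
\]
and $g(1.209)=0.984$. Thus
\begin{equation}\label{c2}
|g|<1,\quad |G|<0.36\qquad\text{if }V<0 .
\end{equation}
In both cases $\Delta=\delta_r\delta_1(1-g)>0$ and $E_0>0.64$.

It remains to locate the roots of (\ref{F}) at all wave numbers. Put
$y=\gamma_1s$, $h_T=-2\delta_rT_0^2$, $h_H=-2\delta_1H_0^2$ and
$b=\beta/\gamma_1=1-\sigma\le0.63$. Since $\gamma_2^2/\gamma_1^2=b/2$,
\begin{align*}
\cF={}&\big[(\Lambda+by)(\Lambda+by+h_T)-h_TbEy\big]\\
&\times\big[(\Lambda+y)^2+\tfrac b2y^2+h_H(\Lambda+(1+n)y)\big]\\
&-h_Th_H(\Lambda+by)(g\Lambda+Gy).
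\end{align*}
Its quadratic part is $h_Th_H$ times
\[
(1-g)\Lambda^2+[1+n-G+b(1-E-g)]\Lambda y+b[(1-E)(1+n)-G]y^2 .
\]
If $G>0$ and $E>E_0$, then $\cF<0$ at $\Lambda=0$ for small $y>0$. There is
then a positive root, and Theorem 1(iii) gives (c).

Let $E<E_0$. By (\ref{c1}) and (\ref{c2}), the three coefficients of the
quadratic part are positive. At $y=0$ the nonzero roots solve
$(\Lambda+h_T)(\Lambda+h_H)=gh_Th_H$, and they are stable because $g<1$. For
large $y$ all roots are stable, since $\Lambda/y$ tends to $-b$ or to
$-1\pm i\sqrt{b/2}$. By continuity we need only exclude a root $\Lambda=i\nu y$
with $y>0$ and $\nu\ge0$. Such a root would satisfy $w_1w_2=w_3$, where
\begin{gather*}
w_1=\frac{b(1-E)+i\nu}{b+i\nu}+\frac{y}{h_T}(b+i\nu),\qquad
w_3=\frac{G+ig\nu}{1+i\nu},\\
w_2=1+\frac{n}{1+i\nu}+\frac{y}{h_H}\Big(1+i\nu+\frac{b/2}{1+i\nu}\Big).
\end{gather*}
Both terms of $w_1$ have argument in $[0,\pi/2)$. With $a=1/(1+\nu^2)$, we also
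have $\re w_2>1+na$. So $w_1w_2$ is nonzero and has argument in $(-\pi/2,\pi)$.

In case (\ref{c1}), $w_3=a[G+g\nu^2+i\nu(g-G)]$ lies in the closed third
quadrant, so $w_1w_2\ne w_3$. In case (\ref{c2}), put $p=|G|/(1+n)<1-E$. The
modulus of $w_1$ is at least that of its first term. As $b\le1$, this gives
$|w_1|^2\ge1-a+ap^2$. Also $|w_3|^2\le1-a+ap^2(1+n)^2$. Therefore
\[
|w_1w_2|^2-|w_3|^2>na(1-a)\big[2+na-p^2(2+n+na)\big]\ge0,
\]
where the last step uses $p^2(1+n)\le1$. So there is no imaginary root, and $Q$
is amplitude-stable. Since $\chi<0$ and $\Delta>0$, the signs of $\Gamma$ found
above and Theorem 1 give (a) and (b). This completes the proof of Theorem 2.

The selection has a simple meaning, which can be read from (\ref{K1}).
Compressing the Turing pattern changes the local frequency, so
$\partial_t\phi_2\simeq\omega'\partial_x\phi_1$. A gradient of the Hopf phase
is a weak travelling wave, and it drags the pattern along, so
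$\partial_t\phi_1\simeq v\,\partial_x\phi_2$. On one side of $k_*$ this loop
restores the pattern and carries damped waves. On the other side it amplifies
the compression. For a fixed amplitude-stable $Q\ne0$ on the unstable side,
$q_0$ in (\ref{W}) is negative and of order $\e$. The growing side bands then
have $\xi=O(\e^{3/2})$, and the largest growth rate is of order $\e^3$. For
this reason the effect escapes both the approximation of \cite{winter}, which
holds for times of order $\e^{-2}$, and normal forms on a fixed interval.

Our results concern one space dimension and a neighbourhood of the Hopf-Turing
point. They do not cover the band edges themselves, or the state reached after
the instability. For $\sigma>0.43$ the closed formula $E<E_0$ is only shown to
be sufficient, and the outer edge must be read from the quartic (\ref{F}). At
the value $\sigma=0.3$ used in \cite{bhatta}, Eq.~(\ref{gm}) gives
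$\delta_r<0$ and $g\simeq2.0$. Then $\Delta<0$, and all the mixed modes of
Theorem 1 are unstable by part (iii). The integrations in \cite{bhatta} were
made at $D=0.04$, well away from the Hopf-Turing value $D\simeq0.107$, and the
present theory does not describe them. In the ranges of $\sigma$ given in
Theorem 2(a) and (b), by contrast, the GM model has mixed modes whose order
survives every sufficiently small localized disturbance, and they lie on one
side of $k_*$ only.

\begin{thebibliography}{99}
\bibitem{kidachi} H. Kidachi, Prog. Theor. Phys. {\bf 63}, 1152 (1980).
\bibitem{wit93} A. De Wit, G. Dewel and P. Borckmans, Phys. Rev. E {\bf 48},
R4191 (1993).
\bibitem{wit96} A. De Wit, D. Lima, G. Dewel and P. Borckmans, Phys. Rev. E
{\bf 54}, 261 (1996).
\bibitem{tzou} J. C. Tzou, A. Bayliss, B. J. Matkowsky and V. A. Volpert, Math.
Model. Nat. Phenom. {\bf 6}(1), 87 (2011).
\bibitem{bhatta} A. Bhattacharyay, arXiv:nlin/0111059 (2001).
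\bibitem{gierer} A. Gierer and H. Meinhardt, Kybernetik {\bf 12}, 30 (1972).
\bibitem{winter} G. Schneider and M. Winter, {\it The amplitude system for a
simultaneous short-wave Turing and long-wave Hopf instability}, Discrete
Contin. Dyn. Syst. S {\bf 15} (2022).
\bibitem{hilder} B. Hilder and C. Kuehn, arXiv:2508.21183 (2025).
\bibitem{zhao} S. Zhao, H. Wang and W. Jiang, Nonlinear Anal. Model. Control
{\bf 26}, 461 (2021).
\bibitem{schneider} G. Schneider, Commun. Math. Phys. {\bf 178}, 679 (1996).
\bibitem{sukhtayev} A. Sukhtayev, K. Zumbrun, S. Jung and R. Venkatraman,
arXiv:1608.08476 (2016).
\bibitem{coullet} P. Coullet and G. Iooss, Phys. Rev. Lett. {\bf 64}, 866
(1990).
\bibitem{daviaud} F. Daviaud, J. Lega, P. Berg\'e, P. Coullet and M. Dubois,
Physica D {\bf 55}, 287 (1992).
\bibitem{mielke} A. Mielke, Commun. Math. Phys. {\bf 189}, 829 (1997).
\bibitem{jz} M. A. Johnson and K. Zumbrun, arXiv:1004.0909 (2010).
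\bibitem{dsss} A. Doelman, B. Sandstede, A. Scheel and G. Schneider, Mem. Amer.
Math. Soc. {\bf 199}, no. 934 (2009).
\bibitem{melinand} B. Melinand and L. M. Rodrigues, arXiv:2408.14869 (2024).
\end{thebibliography}
\end{document}
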